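# A no-interaction theorem for multi-time wave functions with particle creation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Poincaré covariant quantum theory on position Fock space in 3+1 dimensions is free if it has finitely many internal states per particle, no propagation faster than light, and no interaction between spacelike separated regions. The particle number is then conserved, and each particle obeys a free Dirac or Weyl equation. Nothing is assumed about the form, domain or spectrum of the Hamiltonian. In particular, neither interior-boundary conditions nor renormalization can produce an interacting covariant model of the Lienert–Tumulka axioms on such Fock spaces. We also show that Lorentz invariance can be replaced by a moment bound on the particle number, in every space dimension $d\ge2$. Finally, we extend the Deckert–Nickel theorem to any number of particles and to any mechanism that conserves the tensor current.

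## 1. The problem and previous results

A multi-time wave function $\psi^{(n)}(x_1,\dots,x_n)$ depends on one space-time point per particle. Its restriction to a Cauchy surface is meant to give the detection probabilities on that surface [4, 5]. The basic existence question is whether such a theory can be both Poincaré covariant and interacting in 3+1 dimensions. To our knowledge, the best previous results are the following.

* **Potentials.** Petrat and Tumulka [2] excluded interaction potentials without spin coupling. Deckert and Nickel [1] excluded Poincaré invariant interaction potentials for two Dirac particles and expected the same for any number. They asked whether interior-boundary conditions (IBCs) can give multi-time models with particle creation.
* **Particle creation.** Multi-time models with particle creation are formally consistent but ultraviolet divergent [3]. In 1+1 dimensions there are rigorous covariant contact interactions [6, 7] and an IBC model that is not fully Lorentz invariant [8].
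* **Point interactions.** In three space dimensions, the free Dirac operator admits no point interactions (Svendsen [9]). It also admits no IBC at a fixed source on a truncated Fock space (Henheik and Tumulka [10]). Both results prescribe the Hamiltonian away from the collision set.
* **Field theory.** Powers [11] proved that irreducible canonical Fermi fields in $d\ge2$ obey a linear equation, assuming regularity of the time derivative of the sharp-time field. Such an assumption is unsuitable for IBC Hamiltonians, whose domains typically contain no bare one-particle states. The theorems of Malament type [12] assume energy bounded below, which multi-time Dirac theories do not satisfy.
* **One particle.** Castrigiano [13], building on work with Leiseifer, showed that the irreducible causal systems of real mass and finite spinor dimension are the Dirac and Weyl systems, up to certain unitarily related systems that were not ruled out.

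Thus particle creation remained the main candidate for interaction. We exclude it under the standard axioms of the subject. The result is a quantum counterpart, with variable particle number, of the Currie–Jordan–Sudarshan theorem [14].

## 2. Results

Let $K=K_b\oplus K_f$ be a Hilbert space of internal states (spin and species), and let $\mathfrak h=L^2(\mathbb R^3;K)$. Let $\mathcal F=\bigoplus_n\mathcal F_n$ be the Fock space that is bosonic over $K_b$ and fermionic over $K_f$. Thus $\mathcal F_0=\mathbb C\Omega$ and $\mathcal F_1=\mathfrak h$. The number operator is $N$.

Vectors in $\mathcal F$ are wave functions of finite configurations $q\subset\mathbb R^3$. Let $\mathcal F(A)$ be the subspace supported on $\{q\subset A\}$. We use the associative product
$$f_1\cdots f_n=a^*(f_1)\cdots a^*(f_n)\Omega .$$
For disjoint $A,B$ it extends to a unitary map $\mathcal F(A)\otimes\mathcal F(B)\to\mathcal F(A\cup B)$, written $\varphi\otimes\chi\mapsto\varphi\cdot\chi$. We call a unitary operator $U$ **free** if
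$$U\Omega=\Omega,\qquad U\mathfrak h=\mathfrak h,\qquad U(f_1\cdots f_n)=(Uf_1)\cdots(Uf_n).$$

Identify $\mathbb R^3$ with the hyperplane $\Sigma_0=\{t=0\}$, and let $\mathcal P=\mathbb R^4\rtimes SL(2,\mathbb C)$. For $g\in\mathcal P$, let $A_g$ be the set of points of $\Sigma_0$ in the causal future or past of $gA$. For translation by time $t$ and closed $A$, this is the closed $|t|$-neighbourhood $A^{|t|}$.

Consider these conditions on a strongly continuous unitary representation $U$ of $\mathcal P$ on $\mathcal F$.

* **(A1)** Spatial translations act by translating configurations.
* **(A2)** $U(g)\mathcal F(A)\subset\mathcal F(A_g)$ for all $g$ and all compact $A$, including $A=\emptyset$.
* **(A3)** If $A,B$ are compact and $A_g\cap B_g=\emptyset$, then $U(g)(\varphi\cdot\chi)=U(g)\varphi\cdot U(g)\chi$ for $\varphi\in\mathcal F(A)$, $\chi\in\mathcal F(B)$.

**Theorem 1.** *Let $\dim K<\infty$ and assume (A1) and (A2).*

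*(a) The space $\mathfrak h$ is invariant under $U$. After a constant unitary change of basis in $K$, the restriction $U|_{\mathfrak h}$ is a finite direct sum of the standard representations on Cauchy data of free Dirac and Weyl equations.*

*(b) If (A3) also holds, then every $U(g)$ is free.*

Part (a) and its proof also apply to a truncated Fock space $\bigoplus_{n\le n_0}\mathcal F_n$. The case $n_0=1$ completes the classification in [13] for position operators of finite multiplicity, and removes the assumption of real mass.

### Hypersurface evolutions

Lienert and Tumulka [4] axiomatized multi-time theories as follows; we state the Fock space case. Each Cauchy surface $\Sigma$ carries a Fock space $\mathcal F_\Sigma$. There are unitaries $U_\Sigma^{\Sigma'}$ obeying the composition law, normalized to map vacuum to vacuum. They satisfy two conditions.

* **Propagation locality (PL).** A state concentrated in $A\subset\Sigma$ evolves to a state concentrated in the part of $\Sigma'$ causally connected to $A$.
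* **Interaction locality (IL).** If $D\subset\Sigma\cap\Sigma'$, then $U=U_\Sigma^{\Sigma'}$ is the identity on the tensor factor $\mathcal F(D)$. That is, $U(\varphi\cdot\chi)=\varphi\cdot U\chi$ and $U(\chi\cdot\varphi)=U\chi\cdot\varphi$ for $\varphi\in\mathcal F(D)$, $\chi\in\mathcal F(\Sigma\setminus D)$.

We call the evolution *Poincaré covariant* if the following holds. The group $\mathcal P$ acts by unitaries $R_g:\mathcal F_\Sigma\to\mathcal F_{g\Sigma}$, second quantized from pointwise transformations, with translations acting as shifts. These unitaries intertwine the evolution, and $U(g)=U_{g\Sigma_0}^{\Sigma_0}R_g$ is strongly continuous.

**Corollary 2.** *In 3+1 dimensions, consider a Poincaré covariant hypersurface evolution on Fock spaces with finitely many internal states per particle. If it satisfies (PL) and (IL), then its evolution between spacelike hyperplanes is that of free Dirac and Weyl particles.*

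Within these axioms, this answers the IBC question of [1] negatively for covariant models in 3+1 dimensions. The next two theorems address the obvious ways around it.

### Without Lorentz invariance

**Theorem 3.** *Replace $\mathbb R^3$ by $\mathbb R^d$ with $d\ge2$, and let $K$ be any separable Hilbert space. Let $U_t$ be a strongly continuous unitary group on $\mathcal F$ that commutes with spatial translations and satisfies (A2) and (A3) with $A_g=A^{|t|}$. Assume:*

**(M)** *There are $t_0>0$ and $\rho>\sqrt2$ such that, for each $n$, the vectors $\psi\in\mathcal F_n$ with $\sup_{|t|\le t_0}\|\rho^NU_t\psi\|<\infty$ are dense in $\mathcal F_n$.*

*Then every $U_t$ is free.*

Condition (M) is automatic if $N$ is conserved. It is also automatic if a combination of finitely many species numbers with positive weights is conserved, as in Lee-type models. The bound $d\ge2$ is optimal, because of the contact interactions in [6, 7].

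### With action at a distance

Fix $n$, and let $\mathscr S_n\subset\mathbb R^{4n}$ be the set of pairwise spacelike configurations. On $(\mathbb C^4)^{\otimes n}$ put $\alpha_k^\mu=\gamma_k^0\gamma_k^\mu$ and $D_k=i\alpha_k^\mu\partial_{k\mu}$. The tensor current is
$$j^{\mu_1\dots\mu_n}=\langle\psi,\alpha_1^{\mu_1}\cdots\alpha_n^{\mu_n}\psi\rangle .$$

**Theorem 4.** *Let $\mathcal V$ be a complex vector space of $C^2$ functions $\mathscr S_n\to(\mathbb C^4)^{\otimes n}$. Assume one of the following.*

*(i) $\mathcal V$ is Poincaré invariant, its values at each point span $(\mathbb C^4)^{\otimes n}$, and $\partial_{k\mu_k}j^{\mu_1\dots\mu_n}=0$ for all $k$ and all $\psi\in\mathcal V$.*

*(ii) $\mathcal V$ consists of solutions of a Poincaré invariant system $D_k\psi=V_k\psi$. Here the $V_k$ are Hermitian $C^1$ matrix functions, including the mass terms, that satisfy the consistency condition $[D_j-V_j,D_k-V_k]=0$.*

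*Then there is a unitary gauge transformation $e^{i\theta(x)}$, leaving all tensor currents unchanged, such that $(D_k-M_k)e^{i\theta}\psi=0$ for all $\psi\in\mathcal V$. The $M_k$ are constant, commuting Hermitian matrices. Each $M_k$ anticommutes with $\alpha_k^a$ and commutes with $\alpha_j^a$ for $j\ne k$ and $a=1,2,3$.*

The matrices $M_k^2$ commute with the whole system. On their joint eigenspaces it consists of $n$ free Dirac or Weyl equations. Case (ii) is the extension expected in [1]. Case (i) assumes no equation of motion, so it also applies to momentum-dependent potentials and integral equations, whose conservation laws were studied in [15, 16].

## 3. Proof of Theorem 1(a)

We first extract a covariant spinor wave function from the axioms. Its spectral measure has no spacelike part, by an argument of Källén–Lehmann type. Functions of the mass operator then preserve localization; for a related phenomenon for generalized free fields, compare [17]. This produces enough one-particle states in the domain of the Hamiltonian.

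Write $U(x)=e^{i(tH-\mathbf x\cdot P)}$ for the translation by $x=(t,\mathbf x)$, and let $\Pi$ be the projection onto $\mathfrak h$. By exhaustion, (A2) holds for all closed sets. Taking $A=\emptyset$ gives $U(g)\Omega=\Omega$, because $\mathcal P$ has no nontrivial characters. All cubes below are closed and axis-parallel.

**Lemma 5.** *Let $T:\mathfrak h\to\Omega^\perp$ be bounded and linear, and let $r\ge0$. Suppose $TL^2(Q;K)\subset\mathcal F(Q^r)$ for all cubes $Q$. Then every $Tf$ is supported on configurations of diameter at most $2r$. If $r=0$, then $T\mathfrak h\subset\mathfrak h$.*

*Proof.* Decompose $f$ along a grid of side $\delta$. The image of each piece lies in the closed subspace supported on $\{\operatorname{diam}q\le2r+\sqrt3\delta\}$. Hence so does $Tf$. Let $\delta\to0$. For $n\ge2$, the $n$-particle configurations of diameter zero form a null set. ∎

### Step 1. The velocity matrices

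On $\Omega^\perp$ consider the six commuting multiplication operators
$$X_a(q)=\max_{\mathbf x\in q}x^a,\qquad X_{a+3}(q)=\min_{\mathbf x\in q}x^a\qquad(a=1,2,3).$$
Then $\Pi$ is their joint spectral projection for $\{X_a=X_{a+3},\ a=1,2,3\}$.

Say that a bounded operator $T$ has *reach* $r$ if $1_I(X_b)T1_{I'}(X_b)=0$ for every $b$ and all intervals $I,I'$ at distance greater than $r$. Applying (A2) to half-spaces, at times $t$ and $-t$, shows that $e^{-itH}$ has reach $|t|$.

For $\lambda\in\mathbb R^6$ put $\tau_\lambda T=e^{-i\lambda\cdot X}Te^{i\lambda\cdot X}$. If $T$ has reach $r$, then so does $\tau_\lambda T$, and
$$\|\tau_\lambda T-T\|\le r|\lambda|_1\|T\|.$$
To see this, it suffices to treat one $X_b$. Replace it by $\delta\lfloor X_b/\delta\rfloor$. Matrix elements of $\tau_\lambda T$ then become trigonometric polynomials in $\lambda_b$ with frequencies at most $r+\delta$. Apply Bernstein's inequality and let $\delta\to0$.

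Using this estimate once and twice gives
$$\|(\tau_\lambda-1)e^{-itH}\|\le|t||\lambda|_1,\qquad\|(\tau_\lambda-1)(\tau_{\lambda'}-1)e^{-itH}\|\le t^2|\lambda|_1|\lambda'|_1.\tag{1}$$

Let $H_\lambda=e^{-i\lambda\cdot X}He^{i\lambda\cdot X}$. A vector lies in the domain of the generator of a unitary group exactly when its difference quotients are bounded. So the first bound in (1) shows that $H_\lambda$ and $H$ have the same domain, and that $V(\lambda)=H_\lambda-H$ has norm at most $|\lambda|_1$. The second bound shows that $V$ is additive, hence linear. Therefore
$$\tau_{\lambda'}V(\lambda)=H_{\lambda+\lambda'}-H_{\lambda'}=V(\lambda).$$
Thus $V(\lambda)$ commutes with all $X_b$, and so with $\Pi$. It also commutes with spatial translations, since these shift $X$ by constants.

An operator on $\mathfrak h$ that commutes with positions and translations is a constant matrix. Hence there are Hermitian matrices $\alpha_1,\alpha_2,\alpha_3$ on $K$ with
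$$V(p,0)|_{\mathfrak h}=\alpha\cdot p\qquad(p\in\mathbb R^3).$$

On $\mathfrak h$, the operator $\Pi e^{-itH}\Pi$ is a Fourier multiplier $G(t,P)$, and
$$G(t,P+p)=\Pi e^{-it(H+V(p,0))}\Pi.\tag{2}$$
By (1), we may take $G(t,\cdot)$ Lipschitz with constant $\sqrt3|t|$. Strong continuity then makes $G$ jointly continuous. It is positive definite in $t$, so Bochner's theorem gives
$$G(t,p)=\int e^{-itE}\mu_p(dE),$$
where $\mu_p$ is a positive matrix-valued measure of total mass $1_K$. Define $\mu=\mu_p(dE)\,d^3p$ on $\mathbb R^4$. For $f\in\mathfrak h$ and Borel $Y\subset\mathbb R^4$,
$$\langle f,1_Y(H,P)f\rangle=(2\pi)^{-3}\int_Y\langle\hat f(p),d\mu\,\hat f(p)\rangle.\tag{3}$$

As $s\to\infty$, the operators $H/s+V(p,0)$ converge to $V(p,0)$ on the common core $\operatorname{dom}H$. Their unitary groups therefore converge strongly. By (2) and the Lipschitz bound, $G(t/s,sp)\to e^{-it\alpha\cdot p}$. Lévy's continuity theorem and dominated convergence now give the vague limit
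$$s^{-3}\mu(s\,\cdot)\longrightarrow\mu^\infty:=\delta(E-\alpha\cdot p)\,dE\,d^3p.\tag{4}$$

### Step 2. The one-particle amplitude transforms pointwise

Let $\mathcal D$ be the space of vectors with compact spectral support for $(H,P)$. It is dense and $U$-invariant. For $\psi\in\mathcal D$, the function $\Pi\psi$ has compact Fourier support, so we can define
$$\ell(\psi)=(\Pi\psi)(0),\qquad w_\psi(x)=\ell(U(x)^{-1}\psi)=(\Pi e^{-itH}\psi)(\mathbf x).$$
The map $\ell$ is bounded on vectors with spectral support in a fixed compact set, and $w_\psi$ is smooth. Also $\ell(\mathcal D)=K$, since $\Pi\mathcal D$ is dense in $\mathfrak h$ and translation invariant.

We claim that there is a continuous representation $S$ of $SL(2,\mathbb C)$ on $K$ with
$$w_{U(\Lambda)\psi}(\Lambda x)=S(\Lambda)w_\psi(x).\tag{5}$$

Fix $\Lambda$ and write $\Lambda(0,\mathbf x)=(v\cdot L\mathbf x,L\mathbf x)$, where $|v|<1$ and $L$ is invertible. We approximate the tilted plane $\Lambda\Sigma_0$ by a staircase. Take a grid of cubes $Q_j$ with side $\delta$ and centres $y_j$, and put $t_j=v\cdot y_j$. For $f\in C_c(\mathbb R^3;K)$ define
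$$\tilde f=|\det L|^{-1}f\circ L^{-1},\qquad T_\delta f=U(\Lambda)^{-1}\sum_je^{it_jH}(1_{Q_j}\tilde f).$$

By (A2), the terms $i$ and $j$ are orthogonal when $\operatorname{dist}(Q_i,Q_j)>|t_i-t_j|$. This holds if $(1-|v|)|y_i-y_j|>\sqrt3\delta$. So each term is orthogonal to all but a bounded number of the others. Consequently $\|T_\delta f\|\le C_\Lambda\|f\|$, uniformly in $\delta$.

For $\psi\in\mathcal D$,
$$\langle T_\delta f,\psi\rangle=\sum_j\int_{Q_j}\langle\tilde f(y),w_{U(\Lambda)\psi}(t_j,y)\rangle\,dy.$$
Since $w_{U(\Lambda)\psi}$ is continuous, $T_\delta f$ converges weakly. The limit defines a bounded operator $T:\mathfrak h\to\Omega^\perp$ with
$$\langle Tf,\psi\rangle=\int\langle f(\mathbf x),\ell(U(\Lambda)U(0,\mathbf x)^{-1}\psi)\rangle\,d\mathbf x\qquad(f\in C_c).\tag{6}$$
This formula shows that $T$ commutes with spatial translations.

The set $\Lambda^{-1}(\{t_j\}\times Q_j)$ lies within $O(\delta)$ of the point $(0,L^{-1}y_j)$. By (A2), $T_\delta f\in\mathcal F((\operatorname{supp}f)^{C\delta})$. Hence $Tf\in\mathcal F(\operatorname{supp}f)$, and by density $TL^2(Q;K)\subset\mathcal F(Q)$ for every cube.

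Lemma 5 gives $T\mathfrak h\subset\mathfrak h$. As $T$ preserves every $L^2(Q;K)$, it commutes with positions. So $T$ is a constant matrix, which we call $S(\Lambda)^*$. Now (6) yields $\ell(U(\Lambda)\psi)=S(\Lambda)\ell(\psi)$, and (5) follows. Since $\ell$ is onto, $S$ is a continuous representation.

### Step 3. The particles are spinors

For $\varphi\in C_c^\infty(\mathbb R^4;K)$ put $\Phi(\varphi)=\int e^{itH}\varphi(t,\cdot)\,dt$. With $\hat\varphi(E,p)=\int e^{i(Et-p\cdot\mathbf x)}\varphi\,d^4x$, we have
$$\langle\Phi(\varphi),\psi\rangle=\int\langle\varphi,w_\psi\rangle\,d^4x,\qquad\|\Phi(\varphi)\|^2=(2\pi)^{-3}\int\langle\hat\varphi,d\mu\,\hat\varphi\rangle.$$
The first identity and (5) give $U(\Lambda)^{-1}\Phi(\varphi)=\Phi(S(\Lambda)^*\varphi\circ\Lambda)$. Unitarity and the second identity then give
$$\mu(\Lambda Y)=S(\Lambda)\mu(Y)S(\Lambda)^*.\tag{7}$$

By (4), $\mu^\infty$ also satisfies (7). Its support $\{\det(E-\alpha\cdot p)=0\}$ is therefore a Lorentz invariant cone, and it has Lebesgue measure zero. The orbit of a non-null vector under dilations and Lorentz transformations is open. So the support lies in the light cone, which means
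$$(\alpha\cdot p)^2=|p|^2.$$
These are the Clifford relations. In a suitable orthonormal basis,
$$K=(\mathbb C^2\otimes K_+)\oplus(\mathbb C^2\otimes K_-),\qquad\alpha_a=(\sigma_a\otimes1)\oplus(-\sigma_a\otimes1).$$

On the forward light cone, $\mu^\infty$ is $E+\alpha\cdot p$ times the invariant measure $d^3p/2|p|$. Write $(E',p')=\Lambda(E,p)$ and $S=S(\Lambda)$. Then (7) gives the first identity below for forward null vectors, and by linearity for all vectors:
$$S(E+\alpha\cdot p)S^*=E'+\alpha\cdot p',\qquad S^*(E'-\alpha\cdot p')S=E-\alpha\cdot p.\tag{8}$$
The second follows by taking inverses at non-null vectors.

The standard spinor representation $S_0(\Lambda)=(\Lambda\otimes1)\oplus((\Lambda^*)^{-1}\otimes1)$ also satisfies (8). Hence $S_0^{-1}S$ is unitary and commutes with the $\alpha_a$. Since $S_0$ takes values in the algebra they generate, $S_0^{-1}S$ is a representation. Finite-dimensional continuous unitary representations of $SL(2,\mathbb C)$ are trivial, so $S=S_0$.

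### Step 4. There is no spacelike spectrum

Define a four-vector-valued measure
$$\nu(Y)=\big(\operatorname{tr}\mu(Y),\ \operatorname{tr}(\alpha\,\mu(Y))\big).$$
It takes values in the closed forward cone, because $\mu\ge0$ and $\|\alpha\cdot e\|\le1$ for unit vectors $e$. By (7) and (8), $\nu(\Lambda Y)=\Lambda\nu(Y)$.

Write $k=(E,p)$ and $k^2=E^2-|p|^2$. Restrict $\nu$ to a shell $\{c_1\le-k^2\le c_2\}$ with $c_1>0$, and push it forward by $k\mapsto k/\sqrt{-k^2}$. The result is an equivariant Radon measure on the homogeneous space $\{k^2=-1\}$. It equals its own average against a smooth, compactly supported probability density on the group. It therefore has a smooth equivariant density with respect to the invariant measure.

The value of this density at $k$ is fixed by the stabilizer of $k$, so it is a multiple of the spacelike vector $k$. It also lies in the closed forward cone, so it is zero. Thus $\operatorname{tr}\mu$ vanishes on $\{k^2<0\}$. By (3),
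$$\mathfrak h\subset\mathcal T:=\operatorname{Ran}1_{[0,\infty)}(H^2-|P|^2).\tag{9}$$

### Step 5. Functions of the mass preserve localization

Let $\mathcal W=\mathcal T\cap\mathcal F(\{x^1\ge c\})$. By (A2), $e^{itH}e^{-isP_1}$ preserves $\mathcal W$ whenever $|t|\le s$.

Put $\omega(E)=\sqrt{E^2+1}$. The function $\sin(s\omega(E))/\omega(E)$ is entire of exponential type $s$ and square integrable on $\mathbb R$. By the Paley–Wiener theorem it equals $\int_{-s}^s\kappa_s(t)e^{itE}dt$ for some $\kappa_s\in L^2[-s,s]$. Therefore, for $\varepsilon>0$, the operator
$$\int_0^\infty e^{-\varepsilon s}e^{-isP_1}\frac{\sin(s\omega(H))}{\omega(H)}\,ds=\big(H^2+1+(\varepsilon+iP_1)^2\big)^{-1}$$
preserves $\mathcal W$.

On $\mathcal T$, the real part of the expression being inverted is at least $1$. So these operators converge strongly on $\mathcal T$ to $(H^2-P_1^2+1)^{-1}$ as $\varepsilon\to0$. The limit is bounded and self-adjoint on $\mathcal T$, so $\mathcal W$ reduces it. The space $\mathcal W$ also reduces $P_2$ and $P_3$. Hence it is invariant under
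$$e_R:=1_{[0,R]}(H^2-|P|^2).$$

The same argument applies to each of the six half-spaces whose intersection is a given cube $Q$. With (9), we obtain $e_RL^2(Q;K)\subset\mathcal F(Q)$. Lemma 5 gives
$$e_R\mathfrak h\subset\mathfrak h.\tag{10}$$

### Step 6. The one-particle sector decouples

Let $\mathfrak h_R=\mathfrak h\cap\operatorname{Ran}\big(e_R1_{[0,R]}(|P|)\big)$. By (9) and (10), the union of these spaces is dense in $\mathfrak h$. The operator $H$ is bounded on each of them.

Let $f\in\mathfrak h_R$. By Lemma 5, $(e^{-itH}f-f)/t$ is supported on configurations of diameter at most $2|t|$. Letting $t\to0$ shows that $Hf\in\mathfrak h$, and so $Hf\in\mathfrak h_R$. Hence $e^{-itH}$ preserves each $\mathfrak h_R$, and it commutes with $\Pi$.

If $\psi\in\mathcal D$ and $\Pi\psi=0$, we now have $w_\psi=0$. By (5), $\Pi U(\Lambda)\psi=0$. Such vectors $\psi$ are dense in $\mathfrak h^\perp$. So $\mathfrak h$ reduces the whole representation.

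Now $G(t,p)=e^{-ith(p)}$ for Hermitian matrices $h(p)$, and (2) gives $h(p)=\alpha\cdot p+M$ with $M$ constant. Every $w_\psi$ thus solves
$$(i\partial_t+i\alpha\cdot\nabla)w=Mw.$$
Comparing the equations for $w_\psi$ and $w_{U(\Lambda)\psi}$ by means of (5) and (8) gives $S^*MS=M$. For the boosts $S=e^{\eta\alpha_a/2}$, this says that $M$ anticommutes with each $\alpha_a$. Therefore
$$M=\begin{pmatrix}0&1\otimes m^*\\1\otimes m&0\end{pmatrix},\qquad m:K_+\to K_-.$$
A singular value decomposition of $m$ splits the equation into Dirac equations, one for each nonzero singular value, and Weyl equations. By (5) and $S=S_0$, the Poincaré group acts on their solutions in the standard way. ∎

## 4. Proof of Theorem 1(b) and Corollary 2

The remaining point is that collisions occupy too little volume to affect the evolution. The power counting is the one familiar from [9, 11].

*Proof of Theorem 1(b).* Let $u=U|_{\mathfrak h}$, and let $J_n:\mathfrak h^{\otimes n}\to\mathcal F_n$ be the product map, which is bounded. Take a one-parameter subgroup $g_s$ of $\mathcal P$ and $f_1,\dots,f_n\in C_c^\infty(\mathbb R^3;K)$. Put
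$$\Phi_s=u(g_s)f_1\otimes\dots\otimes u(g_s)f_n\qquad(0\le s\le1).$$
By part (a), the factors are uniformly bounded functions supported in a fixed ball. There is a constant $c$ such that $Q_{g_\varepsilon}\subset Q^{c\varepsilon}$ for every cube $Q$ of side $\varepsilon\le1$ that meets this ball.

Decompose $\Phi_s$ along products $Q_1\times\dots\times Q_n$ of grid cubes of side $\varepsilon$. If the $Q_i$ have mutual distances greater than $2c\varepsilon$, repeated use of (A3) shows that $U(g_\varepsilon)J_n$ and $J_nu(g_\varepsilon)^{\otimes n}$ agree on that piece. The remaining pieces occupy volume $O(\varepsilon^3)$, so their sum has norm $O(\varepsilon^{3/2})$. Thus
$$\|U(g_\varepsilon)J_n\Phi_s-J_n\Phi_{s+\varepsilon}\|\le C\varepsilon^{3/2}\qquad(0\le s\le1-\varepsilon).$$

Summing over $1/\varepsilon$ steps gives $\|U(g_1)J_n\Phi_0-J_n\Phi_1\|\le C\varepsilon^{1/2}$. Let $\varepsilon\to0$. By density, $U(g_1)$ is free. One-parameter subgroups generate $\mathcal P$, so every $U(g)$ is free. ∎

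*Proof of Corollary 2.* Covariance makes $U(g)$ a representation satisfying (A1), and (PL) gives (A2). We verify (A3).

Let $\Sigma=g\Sigma_0$. Let $A,B\subset\Sigma$ be compact sets whose regions of influence $A',B'\subset\Sigma_0$ are disjoint. Then $A$ and $B'$ are compact and spacelike separated. Their union is thus the graph of a function with Lipschitz constant less than $1$. Extending this function with the same constant gives a Cauchy surface $\Sigma'\supset A\cup B'$.

Take $\varphi\in\mathcal F(A)$ and $\chi\in\mathcal F(B)$. By (PL), $\chi'=U_\Sigma^{\Sigma_0}\chi$ lies in $\mathcal F(B')$. By (IL), $U_\Sigma^{\Sigma'}\varphi=\varphi$ and $U_\Sigma^{\Sigma'}\chi=U_{\Sigma_0}^{\Sigma'}\chi'=\chi'$. Applying (IL) first on $A$ and then on $B'$ gives
$$U_\Sigma^{\Sigma_0}(\varphi\cdot\chi)=U_{\Sigma'}^{\Sigma_0}(\varphi\cdot\chi')=(U_{\Sigma'}^{\Sigma_0}\varphi)\cdot\chi'=U_\Sigma^{\Sigma_0}\varphi\cdot U_\Sigma^{\Sigma_0}\chi.$$
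Since $R_g$ preserves products, (A3) follows, and Theorem 1 applies. ∎

## 5. Proof of Theorem 3

Here we know nothing about the one-particle sector in advance. Instead we take two states, each evolving under the full dynamics, and average over their relative position.

Conditions (A2) and (A3) with $A=B=\emptyset$ give $U_t\Omega=\Omega$. Let $J(\varphi\otimes\chi)=\varphi\cdot\chi$ on finite-particle vectors. On $\mathcal F_m\otimes\mathcal F_{n-m}$, the map $J$ is $\binom nm^{1/2}$ times the graded symmetrizer. Summing over $m$ shows that $J^*$ has domain $\operatorname{dom}2^{N/2}$ and
$$\|J^*\psi\|=\|2^{N/2}\psi\|.\tag{11}$$

Put $W_t=U_t\otimes U_t$. Let $R_r$ be the projection in $\mathcal F\otimes\mathcal F$ onto pairs of nonempty configurations at distance at most $r$. Then $R_r\to0$ strongly as $r\to0$. Set $c=2+2\sqrt d$. We need two facts.

First, if $R_{c\varepsilon}\Phi=0$ and $\psi,U_\varepsilon\psi\in\operatorname{dom}J^*$, then
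$$\langle J^*U_\varepsilon\psi,W_\varepsilon\Phi\rangle=\langle J^*\psi,\Phi\rangle.\tag{12}$$
To prove this, decompose $\Phi$ according to which cubes of an $\varepsilon$-grid each configuration occupies. Every nonzero piece lies in some $\mathcal F(A)\otimes\mathcal F(B)$ with $A,B$ compact and $\operatorname{dist}(A,B)>2\varepsilon$. For such a piece, (12) follows from (A3). Both sides are continuous in $\Phi$.

Second,
$$W_\varepsilon R_{c\varepsilon}=R_{3c\varepsilon}W_\varepsilon R_{c\varepsilon}.\tag{13}$$
Indeed, apply (A2) at time $-\varepsilon$ to the complement of the open $2\varepsilon$-neighbourhood of a cube $Q$, and take orthogonal complements. A state with a particle in $Q$ then has a particle in $Q^{2\varepsilon}$ after time $\varepsilon$. The same grid decomposition gives (13).

Let $\mathcal E$ be the linear span of the vectors in (M), and take $\psi,\varphi,\chi\in\mathcal E$. Write $T_y$ for translation by $y\in\mathbb R^d$. For $|s|\le t_0$ put
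$$\Psi_s=J^*U_s\psi,\qquad\Phi_{s,y}=U_s\varphi\otimes T_yU_s\chi,\qquad F_s(y)=\langle\Psi_s,\Phi_{s,y}\rangle.$$
Since $\rho>\sqrt2$, condition (M) and (11) make $s\mapsto\Psi_s$ norm continuous. By compactness,
$$\eta(\varepsilon):=\sup_{|s|\le t_0}\|R_{3c\varepsilon}\Psi_s\|\longrightarrow0.$$

Translation invariance gives $\Phi_{s+\varepsilon,y}=W_\varepsilon\Phi_{s,y}$. So (12) and (13) imply
$$|F_{s+\varepsilon}(y)-F_s(y)|\le2\eta(\varepsilon)\|R_{c\varepsilon}\Phi_{s,y}\|.$$
For fixed configurations $q,q'$, the set $\{y:\operatorname{dist}(q,q'+y)\le r\}$ has volume at most $C_d|q||q'|r^d$. Therefore
$$\int\|R_{c\varepsilon}\Phi_{s,y}\|^2dy\le C\varepsilon^d\|N^{1/2}U_s\varphi\|^2\|N^{1/2}U_s\chi\|^2\le C'\varepsilon^d.$$

For $|t|\le t_0$, summing over $|t|/\varepsilon$ steps yields
$$\|F_t-F_0\|_{L^2(dy)}\le C''\eta(\varepsilon)\,\varepsilon^{d/2-1}\longrightarrow0,$$
because $d\ge2$. The functions $F_s$ are continuous in $y$, so $F_t(0)=F_0(0)$. As $\varphi$ and $\chi$ range over a dense set,
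$$J^*U_t\psi=W_tJ^*\psi\qquad(\psi\in\mathcal E,\ |t|\le t_0).\tag{14}$$

The space $\mathcal E$ is a core for $2^{N/2}$. By (11) and (14), both $U_t$ and $U_{-t}$ preserve the domain of $2^{N/2}$ and the norm $\|2^{N/2}\cdot\|$. Hence $U_t$ commutes with $N$. Taking adjoints in (14), sector by sector, gives $U_tJ=JW_t$. So $U_t$ is free for $|t|\le t_0$, and by the group law for all $t$. ∎

## 6. Proof of Theorem 4

**Reduction of (i) to (ii).** Let $Z=1$ or $Z=\alpha_j^a$ with $j\ne k$. Polarizing the conservation law gives the pointwise identity
$$\langle\varphi,ZD_k\psi\rangle=\langle D_k\varphi,Z\psi\rangle\qquad(\varphi,\psi\in\mathcal V).$$
Take $Z=1$. Since the values $\varphi(x)$ span, $\psi(x)=0$ implies $D_k\psi(x)=0$. Hence $D_k\psi=V_k\psi$ for a unique Hermitian matrix function $V_k$. It is $C^1$, because $\mathcal V$ contains a local frame near each point. By uniqueness, the system is Poincaré invariant.

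Taking $Z=\alpha_j^a$ gives
$$[\alpha_j^a,V_k]=0\qquad(j\ne k).\tag{15}$$
So $[D_j-V_j,D_k-V_k]$ is a multiplication operator. It annihilates $\mathcal V$, and therefore vanishes. This is (ii).

**The consistency condition.** Assume (ii). As observed in [1], the first-order terms of the consistency condition give (15). Poincaré invariance then reads
$$V_k(x)=S_k^*V_k(gx)S_k,\tag{16}$$
where $S_k$ is the spinor transformation on the $k$-th factor.

Split $V_k$ into the parts that commute and anticommute with $\gamma_k^5$. By (15),
$$V_k=\alpha_k^\mu A_{k\mu}+B_k.$$
Here the $A_{k\mu}$ are Hermitian and take values in the commutative algebra generated by $\gamma_1^5,\dots,\gamma_n^5$. The matrix $B_k$ anticommutes with $\gamma_k^5$ and commutes with $\alpha_j^a$ for $j\ne k$. Both parts satisfy (16). In particular, $A=\sum_kA_{k\mu}dx_k^\mu$ is a Poincaré invariant one-form.

Put $\nabla=\partial+iA$ and $F=dA$. For $j\ne k$, consistency becomes
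$$-i\alpha_j^\mu\alpha_k^\nu F_{j\mu,k\nu}-i\alpha_j^\mu[\nabla_{j\mu},B_k]+i\alpha_k^\nu[\nabla_{k\nu},B_j]+[B_j,B_k]=0.$$
The four terms have different parities under conjugation by $\gamma_j^5$ and $\gamma_k^5$, so they vanish separately. Moreover, if $\alpha_j^\mu c_\mu=0$ and the $c_\mu$ commute with all $\alpha_j^a$, then conjugating by the $\alpha_j^a$ shows that each $c_\mu=0$. Thus
$$F_{j\mu,k\nu}=0,\qquad[\nabla_{j\mu},B_k]=0,\qquad[B_j,B_k]=0\qquad(j\ne k).\tag{17}$$

**The connection is flat.** As in [1, 2], the identity $dF=0$, read in distributions, and (17) show that $F_{k\mu,k\nu}$ is locally independent of $x_j$ for $j\ne k$. By translation invariance it is locally constant.

Scaling all times to zero retracts $\mathscr S_n$ onto the space of $n$ distinct ordered points in $\mathbb R^3$. So $\mathscr S_n$ is connected and simply connected. Hence $F_{k\mu,k\nu}$ is a constant, Lorentz invariant, antisymmetric tensor, and must vanish. It follows that $A=d\theta$, with $\theta$ Hermitian and in the same commutative algebra.

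The matrix $e^{i\theta}$ commutes with all $\alpha_k^\mu$, so it preserves the tensor currents. We obtain
$$(D_k-M_k)e^{i\theta}\psi=0,\qquad M_k=e^{i\theta}B_ke^{-i\theta}.$$
By (17), the $M_k$ commute, and $M_k$ locally depends only on $x_k$.

**The masses are constant.** Use the Hilbert–Schmidt norm. The function $\|B_k\|=\|M_k\|$ locally depends only on $x_k$ and is translation invariant, so it is constant. By (16), $\|S_k^*B_k(x)S_k\|$ is then independent of the Lorentz transformation.

Take $S_k=e^{\eta\alpha_k^a/2}$ and let $\eta\to\pm\infty$. The two diagonal blocks of $B_k$ with respect to $\alpha_k^a=\pm1$ scale by $e^{\pm\eta}$, so both vanish. Thus $B_k$ and $M_k$ anticommute with $\alpha_k^a$. It follows that $S_k^*B_kS_k=B_k$ for boosts, and hence for all Lorentz transformations. By (16), $B_k(gx)=B_k(x)$.

Finally, for $v\in\mathbb R^4$ put
$$C_v=v^\mu[\nabla_{k\mu},B_k]=e^{-i\theta}(v^\mu\partial_{k\mu}M_k)e^{i\theta}.$$
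The norm $\|C_v(x)\|$ is independent of $x$, by the argument just used for $B_k$. Invariance of $A$ and $B_k$ gives $C_{\Lambda v}(\Lambda x)=C_v(x)$, so $\|C_{\Lambda v}\|=\|C_v\|$. A null vector $v$ can be boosted to $v/2$, which forces $C_v=0$. Null vectors span $\mathbb R^4$, so $M_k$ is constant. ∎

## 7. Scope

Theorem 1 concerns theories with sharp particle positions and a stable Fock vacuum, which is the setting of the Born rule in [4, 5]. It says nothing against interacting Wightman theories, which lack this structure. It also does not cover external singular fields, as in the positive result of [10], or multi-time integral equations that give up exact probability conservation on Cauchy surfaces. We do not know whether (M) can be removed from Theorem 3. Theorem 1 needs no such hypothesis.
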